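\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\mQSym{{\mathfrak m}{\rm QSym}}
\def\QSym{{\rm QSym}}
\def\K{\tilde K}
\def\Z{\mathbb Z}
\def\cB{\mathcal B}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\viol}{viol}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\inj}{inj}

\title[Deformed set-valued $P$-partitions distinguish all posets]{A $q$-analogue of set-valued $P$-partitions distinguishes all labeled posets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 05E05; Secondary 06A07, 05C60}

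\begin{document}

\begin{abstract}
The $P$-partition generating function does not determine a labeled poset, and neither does its $K$-theoretic analogue, due to Lam and Pylyavskyy. We deform the latter by counting all set-valued fillings, with weight $q$ for each violated inequality. We prove that if $q$ is neither zero nor a root of unity, the resulting quasisymmetric series is a complete invariant of finite labeled posets, and the series of connected labeled posets are algebraically independent. The same holds for acyclic digraphs, and this gives a complete invariant of graphs. We compute the antipode of the deformed series. We also show that Marberg's kromatic quasisymmetric function is a complete invariant on a class of bipartite graphs that encodes all graphs.
\end{abstract}

\maketitle

\section{Introduction}

The $P$-partition generating function \cite{Sta72} collects the order-preserving maps out of a labeled poset into one element of the Hopf algebra $\QSym$ of quasisymmetric functions. Skew Schur functions and fundamental quasisymmetric functions are special cases, and the chromatic symmetric function of a graph \cite{Sta95} is a sum of such functions. A basic question is how much of the poset or graph these functions remember.

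They do not remember everything. McNamara and Ward \cite{MW} studied coincidences among labeled posets and asked whether the function of a connected labeled poset can factor. Liu and Weselcouch \cite{LW} showed that it cannot when the labeling is natural. Hasebe and Tsujie \cite{HT} proved that rooted trees are distinguished. The corresponding statement for all oriented trees is a conjecture \cite{ADM}, parallel to Stanley's question for the chromatic symmetric function.

One may hope to retain more by passing to $K$-theory. Following Buch's work on set-valued tableaux \cite{Buch}, Lam and Pylyavskyy \cite{LP} introduced the generating function $\K_{P,\theta}$ of set-valued $P$-partitions. It lies in their Hopf algebra $\mQSym$, whose antipode was described by Patrias \cite{Pat}. Crew, Pechenik, and Spirkl \cite{CPS} defined the analogous Kromatic symmetric function of a graph, and Marberg \cite{Mar} gave two $q$-analogues of it. Pierson \cite{Pie} conjectured that the Kromatic symmetric function distinguishes all graphs, but this is false \cite{PS}. The function $\K_{P,\theta}$ also fails, since it cannot tell a skew shape from its rotation.

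In this paper, we show that one more parameter removes every coincidence, and indeed every algebraic relation. Let $\K_{P,\theta}(q)$ count \emph{all} set-valued fillings of $P$, with weight $q$ for each violated inequality (Definition~\ref{def:poset}). Setting $q=0$ gives back $\K_{P,\theta}$.

\begin{theorem*}
Let $q$ be an element of a field of characteristic zero that is neither zero nor a root of unity. Then $\K_{P,\theta}(q)$ determines the labeled poset $(P,\theta)$ up to isomorphism. The series $\K_{P,\theta}(q)$ of the connected labeled posets are algebraically independent.
\end{theorem*}

For instance, taking $q=2$ embeds the ring of labeled posets under disjoint union into the ring of quasisymmetric series with integer coefficients. We prove the theorem for all acyclic digraphs, and so obtain a complete invariant of graphs as well.

The closest earlier work is Marberg's \cite{Mar}. Our statistic is the one he uses for proper set-valued colorings, and we apply it to all fillings. When all ties have the same weight, the lowest degree term of our series is a specialization of the quasisymmetric $B$-polynomial of Awan and Bernardi \cite{AB}. A complete invariant of graphs of a different kind is given by the Kneser chromatic functions \cite{MMNST}, an infinite family of series in variables indexed by subsets. Our proof uses noncommutative elementary symmetric functions in the spirit of Fomin and Greene \cite{FG}. It carries out a version of color refinement inside a quantum torus, and ends with the homomorphism counting argument of Lov\'asz \cite{Lov}.

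\begin{remark}
We do not settle the questions on trees and on factorization mentioned above. They concern the degenerate values $q=0$ and $q=1$, where our method does not apply and the theorem is false.
\end{remark}

After recalling $\mQSym$ in Section~\ref{sec:basics}, we define the deformed series in Section~\ref{sec:deform} and compute their antipodes in Theorem~\ref{thm:antipode}. Section~\ref{sec:invert} contains the algebraic tool behind our results. We prove the main result, Theorem~\ref{thm:main}, in Section~\ref{sec:main}. We end with Theorem~\ref{thm:proper}, which treats Marberg's function.

\section{Hopf algebra basics}\label{sec:basics}

\subsection{Multi-quasisymmetric functions}

Throughout, $k$ is a field of characteristic zero, algebras and subalgebras are unital, and $0^0=1$. For a composition $\alpha=(\alpha_1,\ldots,\alpha_l)$, let
\[
M_\alpha=\sum_{i_1<\cdots<i_l}x_{i_1}^{\alpha_1}\cdots x_{i_l}^{\alpha_l}.
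\]
The algebra $\mQSym$ consists of all $k$-linear combinations of the $M_\alpha$, infinite ones included. Its coproduct is $\Delta(M_\alpha)=\sum M_{\alpha'}\otimes M_{\alpha''}$, summed over the ways to write $\alpha$ as a concatenation $\alpha'\alpha''$. Its antipode $S$ respects infinite linear combinations, fixes $1$, and satisfies $\sum_{\alpha'\alpha''=\alpha}S(M_{\alpha'})M_{\alpha''}=0$ for nonempty $\alpha$.

\begin{lemma}\label{lem:cauchy}
Let $e_1,e_2,\ldots$ be elements of a $k$-algebra. Put $e_\alpha=e_{\alpha_1}\cdots e_{\alpha_l}$ and $E(x)=1+\sum_{r\geq1}e_rx^r$, where the variables are central. Then
\[
\sum_\alpha M_\alpha e_\alpha=E(x_1)E(x_2)\cdots
\quad\text{and}\quad
\sum_\alpha S(M_\alpha)e_\alpha=\cdots E(x_2)^{-1}E(x_1)^{-1}.
\]
\end{lemma}

\begin{proof}
Expanding the product gives the first identity. The defining property of $S$ says that $\bigl(\sum S(M_\alpha)e_\alpha\bigr)\bigl(\sum M_\alpha e_\alpha\bigr)=1$, which gives the second.
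\end{proof}

\subsection{Set-valued partitions}

A \emph{labeled poset} is a finite poset $P$ with an injection $\theta:P\to\Z$. A cover $u\lessdot v$ is \emph{strict} if $\theta(u)>\theta(v)$ and \emph{weak} otherwise. As usual, two labeled posets are \emph{isomorphic} if some poset isomorphism matches their strict covers.

A \emph{filling} of a finite set $V$ is a map $\sigma$ that assigns a nonempty finite set of positive integers to each element of $V$. Write $x^\sigma=\prod_{v\in V}\prod_{a\in\sigma(v)}x_a$. Then $\K_{P,\theta}$ is the sum of $x^\sigma$ over the fillings of $P$ with $\max\sigma(u)\leq\min\sigma(v)$ for each cover $u\lessdot v$, the inequality being strict for strict covers \cite{LP}.

\section{The deformed set-valued $P$-partition functions}\label{sec:deform}

\subsection{Fillings of acyclic digraphs}

An \emph{acyclic digraph} $D$ has a finite vertex set $V$ and finitely many arcs. Parallel arcs are allowed, but loops and directed cycles are not. Let $m(u,v)$ denote the number of arcs from $u$ to $v$.

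A \emph{comparison} in a filling $\sigma$ of $V$ is a triple $(e,a,b)$, where $e$ is an arc $u\to v$, $a\in\sigma(u)$, and $b\in\sigma(v)$. It is an \emph{inversion} if $a>b$ and a \emph{tie} if $a=b$. Let $\inv(\sigma)$ be the number of inversions.

\begin{definition}
Let $q\in k$, and let $c$ assign a \emph{tie weight} $c(e)\in k$ to each arc of $D$. Define
\[
\K_{D,c}(q)=\sum_\sigma q^{\inv(\sigma)}\Bigl(\prod_{\text{ties }(e,a,a)}c(e)\Bigr)x^\sigma\in\mQSym,
\]
where the sum is over all fillings of $V$.
\end{definition}

The series of a disjoint union is the product of the series of its parts. When $c=0$, only proper set-valued colorings contribute. If $D$ is obtained by orienting a graph along a total order of its vertices, then $\K_{D,0}(q)$ is one of Marberg's kromatic quasisymmetric functions \cite{Mar}, and $\K_{D,0}(1)$ is the Kromatic symmetric function.

Given an injection $\theta:V\to\Z$, call an arc $u\to v$ strict if $\theta(u)>\theta(v)$ and weak otherwise. A \emph{violation} is an inversion, or a tie on a strict arc. Giving tie weight $q$ to strict arcs and $1$ to weak arcs, we obtain
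\[
\K_{D,\theta}(q)=\sum_\sigma q^{\viol(\sigma)}x^\sigma,
\]
where $\viol(\sigma)$ is the number of violations.

\begin{definition}\label{def:poset}
Given a labeled poset $(P,\theta)$, let $D$ be its Hasse diagram as it is customarily drawn: one arc $u\to v$ for each weak cover $u\lessdot v$, and a double arc for each strict cover. Set $\K_{P,\theta}(q)=\K_{D,\theta}(q)$.
\end{definition}

Thus $\K_{P,\theta}(0)=\K_{P,\theta}$. Two labeled posets are isomorphic exactly when their digraphs are.

\begin{example}\label{ex:rotate}
The Young diagram $(2,1)$ gives a weak arc $u\to v$ and a strict double arc $u\Rightarrow w$. Its rotation $(2,2)/(1)$ gives $v\to u$ and $w\Rightarrow u$. Rotation reverses the order of the variables, and at $q=0$ both series are symmetric \cite{Buch}. So they agree at $q=0$.

A filling with $x^\sigma=x_1^3x_2$ places $1$ on every vertex, which causes two violations. It also places $2$ on one vertex, which causes one violation for each arc leaving that vertex. Hence the coefficients of $x_1^3x_2$ in the two series are $q^2(2+q^3)$ and $q^2(1+q+q^2)$.
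\end{example}

\subsection{The quantum torus}

Suppose $q\neq0$. For $\beta,\gamma\in\Z^V$, put
\[
B(\beta,\gamma)=\sum_{u,v\in V}m(u,v)\,\beta_v\gamma_u.
\]
The \emph{quantum torus} $T_D$ is the $k$-algebra with basis $\{y^\beta:\beta\in\Z^V\}$ and product
\[
y^\beta y^\gamma=q^{B(\beta,\gamma)}y^{\beta+\gamma}.
\]
A \emph{monomial} is a nonzero multiple of some $y^\beta$. Monomials are invertible. We identify subsets of $V$ with their indicator vectors and write $y_v=y^{\{v\}}$. In this notation, $B(U,X)$ is the number of arcs from $X$ to $U$.

Let $c(X)$ be the product of the tie weights of the arcs with both ends in $X$, and put
\[
e_r=\sum_{X\subseteq V,\ |X|=r}c(X)\,y^X\in T_D.
\]
We use two linear functionals on $T_D$. The first is given by $\tau(y^\beta)=1$ for all $\beta$. The second is given by $\tau^+(y^\beta)=1$ if every $\beta_v$ is positive, and $\tau^+(y^\beta)=0$ otherwise.

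\begin{proposition}\label{prop:torus}
We have $\K_{D,c}(q)=\sum_\alpha\tau^+(e_\alpha)M_\alpha$.
\end{proposition}

\begin{proof}
A filling with $x^\sigma=x_1^{\alpha_1}\cdots x_l^{\alpha_l}$ is the same as a sequence of sets $X_a=\{v:a\in\sigma(v)\}$ with $|X_a|=\alpha_a$ and union $V$. Its ties contribute $\prod_ac(X_a)$, and $\inv(\sigma)=\sum_{b<a}B(X_b,X_a)$. This last sum is the exponent of $q$ in $y^{X_1}\cdots y^{X_l}$.
\end{proof}

\subsection{Antipode}

In a \emph{multiset filling}, each vertex receives a nonempty finite multiset of positive integers. Both $x^\sigma$ and the comparisons are then formed with multiplicity. Let $\sat(\sigma)$ be the number of comparisons that are not violations.

\begin{theorem}\label{thm:antipode}
For every $q\in k$,
\[
S\bigl(\K_{D,\theta}(q)\bigr)=\sum_\sigma q^{\sat(\sigma)}(-x)^\sigma,
\]
where the sum is over all multiset fillings of $V$.
\end{theorem}

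\begin{proof}
The coefficients on both sides are polynomials in $q$, so we may assume $q\neq0$. List the vertices as $v_1,\ldots,v_n$ in increasing order of $\theta$. The product of the $y_v$ with $v\in X$, taken in this order, is $y^X$ times one factor of $q$ for each strict arc inside $X$. Therefore $E(x)=(1+xy_{v_1})\cdots(1+xy_{v_n})$, and
\[
E(x)^{-1}=(1+xy_{v_n})^{-1}\cdots(1+xy_{v_1})^{-1}=\sum_{\beta\geq0}(-x)^{|\beta|}q^{w(\beta)}y^\beta,
\]
where $|\beta|=\sum_v\beta_v$ and $w(\beta)$ is the sum of $\beta_u\beta_v$ over the weak arcs $u\to v$.

By Lemma~\ref{lem:cauchy} and Proposition~\ref{prop:torus}, the left side of the theorem is
\[
\tau^+\bigl(\cdots E(x_2)^{-1}E(x_1)^{-1}\bigr).
\]
A surviving term chooses a vector $\beta^{(a)}$ from each $E(x_a)^{-1}$. It corresponds to the multiset filling that places $\beta^{(a)}_v$ copies of $a$ on $v$. Its exponent of $q$ is $\sum_aw(\beta^{(a)})+\sum_{a<b}B(\beta^{(b)},\beta^{(a)})$. The first sum counts ties on weak arcs, and the second counts comparisons $(e,a,b)$ with $a<b$. The total is $\sat(\sigma)$.
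\end{proof}

For a chain and $q=0$, this recovers Patrias's formula for the antipode of a multi-fundamental quasisymmetric function in terms of multiset-valued partitions \cite[Section 5]{Pat}.

\section{Inverting monomials in quantum tori}\label{sec:invert}

From now on, $q$ is neither zero nor a root of unity.

\subsection{Gaussian sequences}

For $\mu\in k^\times$ and $d\in\Z$, define
\[
g_{\mu,d}(M)=\mu^Mq^{dM(M-1)/2}\qquad(M\in\Z).
\]

\begin{lemma}\label{lem:gauss}
Let $(\mu_1,d_1),\ldots,(\mu_r,d_r)$ be distinct pairs. If $\sum_ja_jg_{\mu_j,d_j}(M)=0$ for all $M\geq1$, then every $a_j$ is zero.
\end{lemma}

\begin{proof}
We have $g_{\mu,d}(M+s)=g_{\mu,d}(M)(\mu q^{dM})^sq^{ds(s-1)/2}$. So for each $M\geq1$, the vector $\bigl(a_jg_{\mu_j,d_j}(M)\bigr)_j$ is in the kernel of $A(q^M)$, where
\[
A(t)=\Bigl((\mu_jt^{d_j})^sq^{d_js(s-1)/2}\Bigr)_{0\leq s<r,\ 1\leq j\leq r}.
\]
Assume $d_1\leq\cdots\leq d_r$, and group the columns into blocks on which $d_j$ is constant. By the rearrangement inequality, the terms of largest $t$-degree in the expansion of $\det A(t)$ are exactly those that stay in the corresponding diagonal blocks. Their sum is the product of the determinants of these blocks. Each of these is a nonzero multiple of a power of $t$ times a Vandermonde determinant in distinct $\mu_j$'s. Hence $\det A(t)$ is a nonzero Laurent polynomial. The powers $q^M$ are distinct, so $A(q^M)$ is invertible for some $M\geq1$.
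\end{proof}

\subsection{Extending the vanishing of a functional}

Let $(D_i)_{i\in I}$ be a finite family of acyclic digraphs, and let $T=\prod_{i\in I}T_{D_i}$. We call $z\in T$ a \emph{monomial} if each coordinate is a monomial, say $z_i=b_iy^{\beta_i}$. The automorphism $\kappa(f)=zfz^{-1}$ multiplies the basis element $y^\gamma$ of $T_{D_i}$ by $q^{B(\beta_i,\gamma)-B(\gamma,\beta_i)}$. Thus each $f\in T$ is uniquely a finite sum $\sum_{j\in\Z}f^{[j]}$ with $\kappa(f^{[j]})=q^jf^{[j]}$. We call $f^{[j]}$ the \emph{$z$-component of degree $j$}.

A linear functional on $T$ is \emph{$z$-periodic} if, for all $i$ and $\gamma$, it takes equal values on the basis elements $y^\gamma$ and $y^{\gamma+\beta_i}$ of $T_{D_i}$.

\begin{lemma}\label{lem:extend}
Let $\cB$ be a subalgebra of $T$, let $z\in\cB$ be a monomial, and let $\cB'$ be the subalgebra generated by $\cB$ and $z^{-1}$.
\begin{itemize}
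\item[(a)] The $z$-components of every element of $\cB'$ lie in $\cB'$.
\item[(b)] If $\Phi$ is $z$-periodic and $\Phi(z\cB)=0$, then $\Phi(\cB')=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lagrange interpolation, each $f^{[j]}$ is a linear combination of $f,\kappa(f),\kappa^2(f),\ldots$. This proves (a).

In the same way, $\kappa(f)$ is a linear combination of the elements $\kappa^{-j}(f)=z^{-j}fz^j$ with $j\geq0$. So for $f\in\cB$, the element $fz^{-1}=z^{-1}\kappa(f)$ lies in the increasing union $\bigcup_{N\geq0}z^{-N}\cB$. This union is therefore closed under right multiplication by $z^{-1}$ as well as by $\cB$, and so it equals $\cB'$.

For every integer $M$, we have
\[
(by^\beta)^My^\gamma=\bigl(bq^{B(\beta,\gamma)}\bigr)^Mq^{B(\beta,\beta)M(M-1)/2}\,y^{\gamma+M\beta}.
\]
Fix $f\in\cB$. Since $\Phi$ is $z$-periodic, the function $M\mapsto\Phi(z^Mf)$ on $\Z$ is a linear combination of the $g_{\mu,d}$. It vanishes for $M\geq1$, so it vanishes identically by Lemma~\ref{lem:gauss}. This proves (b).
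\end{proof}

\section{Independence results for digraphs and posets}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $q$ be neither zero nor a root of unity. Let $D_1,\ldots,D_t$ be pairwise non-isomorphic acyclic digraphs, and let $c_i$ assign nonzero tie weights to the arcs of $D_i$. Then the series $\K_{D_1,c_1}(q),\ldots,\K_{D_t,c_t}(q)$ are linearly independent over $k$.
\end{theorem}

The proof takes up the next three subsections. A linear relation gives a functional that vanishes on the algebra generated by the $e_r$. We enlarge this algebra until it contains power sums of the $y_v$, and then use the power sums to count homomorphisms.

\subsection{A maximal null algebra}

Suppose that $\sum_ia_i\K_{D_i,c_i}(q)=0$ is a nontrivial relation. After discarding terms, we may assume that every $a_i$ is nonzero. Let $V_i$ be the vertex set of $D_i$, and let $n=\max|V_i|$. We have $n\geq1$, because the empty digraph has series $1$. Write $e^{(i)}_r$ for the element $e_r$ of $T_{D_i}$.

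If $|V_i|<n$, then $e_n^{(i)}=0$. If $|V_i|=n$, then $e_n^{(i)}$ is the monomial $c_i(V_i)y^{V_i}$, so $\tau^+$ and $\tau$ agree on $e_n^{(i)}e_\alpha^{(i)}$. By Proposition~\ref{prop:torus}, the coefficient of $M_{(n,\alpha)}$ in the relation gives
\[
\sum_{i:\,|V_i|=n}a_i\,\tau\bigl(e^{(i)}_ne^{(i)}_\alpha\bigr)=0.
\]
The functional $\tau$ is periodic for every monomial. Lemma~\ref{lem:extend}(b) with $z=(e^{(i)}_n)_i$ now shows that
\begin{equation}\label{eq:relation}
\sum_{i\in I}a_i\,\tau\bigl(e^{(i)}_\alpha\bigr)=0\qquad\text{for all compositions }\alpha
\end{equation}
when $I=\{i:|V_i|=n\}$. Replace $I$ by a minimal nonempty subset for which \eqref{eq:relation} still holds.

Let $T=\prod_{i\in I}T_{D_i}$ and $\Phi(f)=\sum_{i\in I}a_i\tau(f_i)$. By \eqref{eq:relation} and Zorn's lemma, we may choose a subalgebra $\cB\subseteq T$ that is maximal subject to containing every $(e_r^{(i)})_{i\in I}$ and satisfying $\Phi(\cB)=0$.

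\begin{lemma}\label{lem:maximal}
Let $z$ be a nonzero element of $\cB$, each of whose coordinates is zero or a monomial. Then $z$ is a monomial, $z^{-1}\in\cB$, and $\cB$ is closed under taking $z$-components.
\end{lemma}

\begin{proof}
Let $J=\{i\in I:z_i\neq0\}$. For $f\in\cB$, we have $\sum_{i\in J}a_i\tau(z_if_i)=\Phi(zf)=0$. Applying Lemma~\ref{lem:extend}(b) to the image of $\cB$ in $\prod_{i\in J}T_{D_i}$, we find that \eqref{eq:relation} holds for $J$. By minimality $J=I$, so $z$ is a monomial. Lemma~\ref{lem:extend}(b) and the maximality of $\cB$ then give $z^{-1}\in\cB$. The last claim is Lemma~\ref{lem:extend}(a).
\end{proof}

\subsection{Refining the vertex sets}

Let $U=(U_i)_{i\in I}$ with $U_i\subseteq V_i$, and let $\eta$ assign a nonzero scalar to each vertex of each $U_i$. Write $\eta(X)=\prod_{v\in X}\eta(v)$, and put
\[
e_r(U,\eta)=\Bigl(\sum_{X\subseteq U_i,\ |X|=r}c_i(X)\,\eta(X)\,y^X\Bigr)_{i\in I}\in T.
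\]
We say that $U$ is \emph{visible} if there is an $\eta$ such that $e_r(U,\eta)\in\cB$ for all $r\geq0$. The tuple $(V_i)_{i\in I}$ is visible, with $\eta=1$.

\begin{lemma}\label{lem:refine}
Let $U$ be visible.
\begin{itemize}
\item[(a)] The sets $U_i$ all have the same size.
\item[(b)] There are nonzero scalars $\delta(v)$ such that $\bigl(\sum_{v\in U_i}\delta(v)^Ny_v^N\bigr)_{i\in I}\in\cB$ for all $N\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\eta$ as in the definition. Let $s=\max|U_i|$ and $z=e_s(U,\eta)$. The coordinate $z_i$ is a monomial if $|U_i|=s$ and is zero otherwise. Lemma~\ref{lem:maximal} gives (a).

We prove (b) by induction on $s$. Suppose first that no $U_i$ contains both ends of an arc. Then the elements $\eta(v)y_v$ with $v\in U_i$ commute, and the $i$th coordinate of $e_r(U,\eta)$ is their $r$th elementary symmetric polynomial. Newton's identities give (b) with $\delta=\eta$.

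Now suppose that some $U_i$ contains both ends of an arc. For every $i\in I$ and $v\in U_i$, let $\ell(v)$ be the outdegree of $v$ minus its indegree, both taken in the subdigraph induced on $U_i$. Put $\ell(X)=\sum_{v\in X}\ell(v)$. For $X\subseteq U_i$, we have
\[
z_i\,y^Xz_i^{-1}=q^{B(U_i,X)-B(X,U_i)}y^X=q^{\ell(X)}y^X.
\]
For $\lambda\in\Z$, let $U_i^\lambda=\{v\in U_i:\ell(v)=\lambda\}$. We claim that each tuple $U^\lambda=(U^\lambda_i)_{i\in I}$ is visible.

We argue by descending induction on $\lambda$. For large $\lambda$, all the sets are empty and the claim is clear. In general, let $W_i=\{v\in U_i:\ell(v)>\lambda\}$. By (a), applied to the tuples $U^{\lambda'}$ with $\lambda'>\lambda$, the numbers $w=|W_i|$ and $L=\ell(W_i)$ do not depend on $i$. Every $X\subseteq U_i$ satisfies
\[
\ell(X)-\lambda|X|=\sum_{v\in X}(\ell(v)-\lambda)\leq L-\lambda w,
\]
with equality exactly when $W_i\subseteq X\subseteq W_i\cup U_i^\lambda$. So for $r\geq0$, the $z$-component of $e_{w+r}(U,\eta)$ of degree $L+r\lambda$ is
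\[
f_r=\Bigl(\sum_{Y\subseteq U_i^\lambda,\ |Y|=r}c_i(W_i\cup Y)\,\eta(W_i\cup Y)\,y^{W_i\cup Y}\Bigr)_{i\in I}.
\]
By Lemma~\ref{lem:maximal}, each $f_r$ lies in $\cB$, and so does the inverse of the monomial $f_0$. Since $y^{W_i\cup Y}=q^{-B(W_i,Y)}y^{W_i}y^Y$, we have $f_0^{-1}f_r=e_r(U^\lambda,\eta')$, where
\[
\eta'(v)=\eta(v)\,q^{-B(W_i,\{v\})}\prod_{e\text{ between }v\text{ and }W_i}c_i(e)\qquad(v\in U_i^\lambda).
\]
These scalars are nonzero, which proves the claim.

Take an $i$ for which the subdigraph on $U_i$ has an arc. Being acyclic, it has a source with $\ell>0$ and a sink with $\ell<0$. Hence $|U_i^\lambda|<s$ for all $\lambda$, and by (a) the same is true for every other index. The induction hypothesis therefore applies to each $U^\lambda$. Summing over $\lambda$ proves (b).
\end{proof}

\begin{example}
On the directed path $1\to2\to3\to4$, the function $\ell$ takes the values $1,0,0,-1$. The first round separates $\{1\}$, $\{2,3\}$, and $\{4\}$. Conjugation by $y^{\{2,3\}}$ then separates $2$ from $3$.
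\end{example}

\subsection{Counting homomorphisms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:refine}, there are nonzero scalars $\delta(v)$ such that
\[
p_N=\Bigl(\sum_{v\in V_i}\delta(v)^Ny_v^N\Bigr)_{i\in I}\in\cB\qquad\text{for all }N\geq1.
\]
Fix $r\geq1$. The \emph{pattern} of a map $\varphi:\{1,\ldots,r\}\to V_i$ is the array $h(\varphi)=(h_{jl})_{j<l}$ with $h_{jl}=m(\varphi(l),\varphi(j))$. Let $N_i(h)$ be the number of maps into $V_i$ with pattern $h$. Only finitely many patterns occur. So we may choose positive integers $\nu_1,\ldots,\nu_r$ for which the numbers $Q(h)=\sum_{j<l}h_{jl}\nu_j\nu_l$ of the occurring patterns are distinct. For all $M\geq1$,
\[
0=\Phi(p_{M\nu_1}\cdots p_{M\nu_r})=\sum_{i\in I}a_i\sum_\varphi\Bigl(\prod_{j=1}^r\delta(\varphi(j))^{\nu_j}\Bigr)^Mq^{Q(h(\varphi))M^2}.
\]
As a function of $M$, the term of $\varphi$ is some $g_{\mu,d}$ with $d=2Q(h(\varphi))$. By Lemma~\ref{lem:gauss}, the total coefficient of each $g_{\mu,d}$ is zero. Summing over $\mu$ with $d$ fixed, we obtain
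\begin{equation}\label{eq:patterns}
\sum_{i\in I}a_iN_i(h)=0\qquad\text{for every array }h.
\end{equation}

The rest is the argument of Lov\'asz \cite{Lov}. Let $H$ be any nonempty finite digraph, possibly with loops or cycles. A \emph{homomorphism} from $H$ to $D$ is a map $\varphi$ on vertices with $m_D(\varphi(u),\varphi(v))\geq m_H(u,v)$ for all $u,v$. We claim that
\[
\sum_{i\in I}a_i\hom(H,D_i)=0.
\]
If $H$ has a loop or a directed cycle, every term is zero. Otherwise, number the vertices of $H$ so that each arc goes from a larger number to a smaller one. Then $\hom(H,D_i)$ is the sum of $N_i(h)$ over the arrays with $h_{jl}\geq m_H(l,j)$ for all $j<l$, and the claim follows from \eqref{eq:patterns}.

For a set partition $\pi$ of the vertices of $H$, let $H/\pi$ have the blocks as vertices, with $m_{H/\pi}(X,Y)=\max\{m_H(u,v):u\in X,\ v\in Y\}$. Homomorphisms from $H/\pi$ correspond to homomorphisms from $H$ that are constant on blocks. M\"obius inversion on the partition lattice therefore expresses the number $\inj(H,D)$ of injective homomorphisms as a linear combination of the $\hom(H/\pi,D)$, with coefficients independent of $D$. Hence
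\[
\sum_{i\in I}a_i\inj(H,D_i)=0.
\]
Take $H=D_j$, where $j\in I$ is chosen so that $D_j$ has as many arcs as possible. Each $D_i$ with $i\in I$ has $n$ vertices and at most as many arcs as $D_j$, so an injective homomorphism from $D_j$ to $D_i$ is an isomorphism. The last equation becomes $a_j\inj(D_j,D_j)=0$, a contradiction.
\end{proof}

\subsection{Labeled posets and graphs}

We now obtain the theorem stated in the introduction.

\begin{corollary}\label{cor:posets}
Let $q$ be neither zero nor a root of unity.
\begin{itemize}
\item[(a)] We have $\K_{P,\theta}(q)=\K_{P',\theta'}(q)$ if and only if $(P,\theta)$ and $(P',\theta')$ are isomorphic.
\item[(b)] The series $\K_{P,\theta}(q)$, one for each isomorphism class of nonempty connected labeled posets, are algebraically independent over $k$.
\end{itemize}
\end{corollary}

\begin{proof}
The tie weights $1$ and $q$ are nonzero, and non-isomorphic labeled posets have non-isomorphic digraphs. So their series are linearly independent by Theorem~\ref{thm:main}, which gives (a). Distinct monomials in the series of (b) are the series of non-isomorphic disjoint unions, which gives (b).
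\end{proof}

\begin{corollary}
Let $q$ be neither zero nor a root of unity, and let $c\in k^\times$ be a constant tie weight. For a finite simple graph $G$, the series $\K_{D,c}(q)$ of any one acyclic orientation $D$ determines $G$. The sum of these series over all acyclic orientations is a complete invariant of $G$.
\end{corollary}

\begin{proof}
Every simple graph has an acyclic orientation, and non-isomorphic graphs have no isomorphic orientations. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
There are finitely many labeled posets with $n$ elements, so their series remain linearly independent after truncation in some degree $d(n)$. The quasisymmetric functions of degree at most $d$ form a space of dimension $2^d$, while there are at least $2^{\lfloor n^2/4\rfloor}/n!$ non-isomorphic posets with $n$ elements and at most two levels. Thus $d(n)\geq\lfloor n^2/4\rfloor-\log_2n!$. In particular, the $K$-theoretic terms, those of degree greater than $n$, are essential for independence. We do not know whether $d(n)$ can be taken to be polynomial in $n$.
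\end{remark}

\section{Independence results for proper colorings}\label{sec:proper}

We turn to $c=0$, which gives Marberg's function. Theorem~\ref{thm:main} does not extend to this case in full.

\begin{example}
Let $D$ have arcs $1\to2$, $1\to3$, $2\to3$, and $3\to4$. With $c=0$, we have $e_1=(y_1+y_2)+y_3+y_4$, $e_2=(y_1+y_2)y_4$, and $e_r=0$ for $r>2$. The element $e_2$ commutes with each of $y_1+y_2$, $y_3$, and $y_4$. Hence $e_1e_2=e_2e_1$, and $\K_{D,0}(q)$ is symmetric. Reversing all arcs reverses the order of the variables, so $D$ has the same series as its opposite. These two digraphs are not isomorphic.
\end{example}

The method still applies when the largest nonzero $e_r$ is a suitable monomial. Call a digraph without parallel arcs \emph{expanding} if its vertex set is $L\sqcup R$, every arc goes from $R$ to $L$, and every nonempty $X\subseteq R$ has more than $|X|$ neighbors.

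\begin{theorem}\label{thm:proper}
Let $q$ be neither zero nor a root of unity. The series $\K_{D,0}(q)$ of pairwise non-isomorphic expanding digraphs are linearly independent over $k$.
\end{theorem}

\begin{proof}
Suppose that $\sum_ia_i\K_{D_i,0}(q)=0$ with every $a_i$ nonzero. Let $s=\max|L_i|$ and $I=\{i:|L_i|=s\}$. Only the empty digraph has $L=\emptyset$, so $s\geq1$.

An independent set that meets $R_i$ in a nonempty set $X$ omits more than $|X|$ vertices of $L_i$. So $L_i$ is the unique independent set of maximum size. Therefore $e_s^{(i)}=y^{L_i}$ for $i\in I$, and $e_s^{(i)}=0$ for $i\notin I$. We work in $\prod_{i\in I}T_{D_i}$ with $z=(y^{L_i})_{i\in I}$.

Define $\tau'$ on $T_{D_i}$ by $\tau'(y^\beta)=1$ if $\beta_u>0$ for all $u\in R_i$, and $\tau'(y^\beta)=0$ otherwise. The functional $\Phi(f)=\sum_{i\in I}a_i\tau'(f_i)$ is $z$-periodic. The coefficient of $M_{(s,\alpha)}$ in our relation shows that $\Phi(ze_\alpha)=0$ for every $\alpha$. By Lemma~\ref{lem:extend}, $\Phi$ vanishes on the algebra $\cB'$ generated by $z^{-1}$ and the $e_r$, and $\cB'$ is closed under taking $z$-components.

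Conjugation by $z$ multiplies $y^X$ by one factor of $q$ for each arc leaving $X$. Every vertex of $R_i$ is the tail of an arc. So the $z$-component of $e_r$ of degree zero is, in coordinate $i$, the $r$th elementary symmetric polynomial in the commuting elements $y_v$ with $v\in L_i$. It follows that $\cB'$ contains
\[
\rho=\Bigl(\sum_{u\in R_i}y_u\Bigr)_{i\in I}
\qquad\text{and}\qquad
f_N=\Bigl(\sum_\pi\prod_{v\in L_i}y_v^{N_{\pi(v)}}\Bigr)_{i\in I}
\]
for each $N\in\Z_{\geq0}^s$, where $\pi$ runs over the bijections $L_i\to\{1,\ldots,s\}$.

For such a $\pi$ and for $X\subseteq R_i$, put
\[
F_{i,\pi,X}=\sum_{u\in X}\ \prod_{v:\,u\to v}t_{\pi(v)}\in k[t_1,\ldots,t_s].
\]
The functional $\tau'$ keeps the terms of $\rho^M$ that use every vertex of $R_i$. By inclusion-exclusion, for all $M\geq0$,
\[
0=\Phi(f_N\rho^M)=\sum_{i,\pi,X}a_i(-1)^{|R_i\setminus X|}F_{i,\pi,X}(q^{N_1},\ldots,q^{N_s})^M.
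\]
The points $(q^{N_1},\ldots,q^{N_s})$ are Zariski dense, so $\sum a_i(-1)^{|R_i\setminus X|}F_{i,\pi,X}^M=0$ as a polynomial. By the Vandermonde determinant, for each fixed polynomial $F$,
\[
\sum_{(i,\pi,X):\ F_{i,\pi,X}=F}a_i(-1)^{|R_i\setminus X|}=0.
\]

Choose $j\in I$ with $|R_j|$ as large as possible, and take $F=F_{j,\pi_0,R_j}$ for some $\pi_0$. If $F_{i,\pi,X}=F$, then setting all variables equal to $1$ gives $|X|=|R_j|$, so $X=R_i$. The polynomial $F$ then lists the neighborhoods of the vertices of $R_i$ with multiplicity, so $D_i\cong D_j$ and $i=j$. The sum above is therefore a positive integer multiple of $a_j$, a contradiction.
\end{proof}

\begin{example}
Let $G$ be a simple graph of minimum degree at least three. Let $R$ be its set of vertices and $L$ its set of edges, with an arc from each vertex to each incident edge. A nonempty $X\subseteq R$ has at least $3|X|/2$ neighbors, so this digraph is expanding. Thus such graphs are distinguished by the kromatic quasisymmetric functions of their subdivisions, oriented in this way. An arbitrary graph can be recovered from its join with $K_4$, which has minimum degree at least three. So this class encodes all graphs.
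\end{example}

\end{document}
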